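\documentclass[a4paper]{article}

\title{Hamilton cycles through matchings in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matching in the $n$-dimensional cube $Q_n$. Must some Hamilton
cycle of $Q_n$ contain $M$? This question was asked by Ruskey and Savage in 1993.

We show that the answer is asymptotically yes: some Hamilton cycle contains all
but an $O(n^{-1/22})$ proportion of the edges of $M$. In fact, we find a single
subgraph of $Q_n$, containing almost all of its edges, in which every matching
extends to a Hamilton cycle of $Q_n$. We also answer the question exactly for
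matchings with at most $2^{cn}$ edges, for any $c<1/3$ and large $n$. The
previous bound was quadratic in $n$.
\end{abstract}

\section{Introduction}

The cube $Q_n$ has vertex set $\{0,1\}^n$, and its edges are the pairs at Hamming
distance one. Long \cite{long} proved that a subgraph of $Q_n$ with minimum degree
$d\geq 2$ has a cycle of length at least $2^d$, and Haslegrave, Hu, Kim, Liu, Luan
and Wang \cite{crux} obtained length $2^{d-o(d)}$ from average degree $d$. So the
cube retains long cycles when many of its edges are forbidden.

What happens when many of its edges are compulsory? The central question here is
due to Ruskey and Savage \cite{rs}, and is now known as the Ruskey--Savage
conjecture: for $n\geq 2$, does every matching of $Q_n$ extend to a Hamilton cycle?
Fink \cite{fink} proved this for perfect matchings, settling a conjecture of
Kreweras. For an arbitrary matching $M$, Fink \cite{factor} found a $2$-factor
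containing $M$, and Fink and M\"utze \cite{fm} found a cycle containing $M$ which
visits at least two thirds of the vertices. Some restriction on the compulsory
edges is needed, since L\"u and Wu \cite{lw} showed that the extension problem
for linear forests is NP-complete.

A $2$-factor of $Q_n$ splits into two perfect matchings, so Fink's two theorems give
a Hamilton cycle through half of the edges of $M$. Our main result replaces
`half' by `almost all'.

\begin{thm}\label{main}
For all sufficiently large $n$ and every matching $M$ in $Q_n$, there is a Hamilton
cycle of $Q_n$ containing at least $(1-54n^{-1/22})|M|$ edges of $M$.
\end{thm}

One cannot prove this by placing most of $M$ in a perfect matching.
For each even $w$, take a largest matching between the vertices of weight $w$ and
those of weight $w+1$. Their union $M$ has $(1-o(1))2^{n-1}$ edges. Every perfect
matching has exactly $\binom{n-1}{w}$ edges between these two levels, and so shares
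at most $2^{n-2}$ edges with $M$.

We deduce Theorem \ref{main} from an exact statement, which says that the
conjecture holds once the matching avoids a fixed sparse set of edges.

\begin{thm}\label{host}
For all sufficiently large $n$ there is a subgraph $G$ of $Q_n$ with at least
$(1-54n^{-1/22})e(Q_n)$ edges such that every matching in $G$ extends to a Hamilton
cycle of $Q_n$.
\end{thm}

The conjecture has also been studied for small matchings. A theorem of
Dvo\v{r}\'ak \cite{dvorak} covers those with at most $2n-3$ edges, and
Dvo\v{r}\'ak and Fink \cite{df} reached $n^2/16+n/4$ edges. We obtain an
exponential bound.

\begin{thm}\label{small}
Let $0<c<1/3$ and let $n$ be sufficiently large in terms of $c$. Then every matching
in $Q_n$ with at most $2^{cn}$ edges extends to a Hamilton cycle.
\end{thm}

We do not prove the full Ruskey--Savage conjecture, and we have not tried to
optimize the exponents $1/22$ and $1/3$.

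Section 2 describes our approach and collects the tools. Sections 3--6 prove the
two results from which Theorems \ref{main} and \ref{host} follow, and Section 7
proves Theorem \ref{small}. Some extensions and open problems appear in Section 8.

\section{Overview}

We identify $V(Q_n)$ with $\F_2^n$, with standard basis $e_1,\ldots,e_n$. A vertex
is even or odd according to its weight. We write $N(A)$ for the set of vertices with
a neighbour in $A$, $d_X(v)$ for the number of neighbours of $v$ in $X$, and
$\nu(G)$ for the size of a largest matching in $G$. A \emph{path system} is a graph
whose components are paths with at least one edge; its \emph{ends} are its vertices
of degree one. When matchings are added to a path system we keep repeated edges, so a
cycle may have length two.

We use K\H{o}nig's two theorems on bipartite multigraphs: there is a vertex cover
of size $\nu$, and if the maximum degree is at most $\Delta$ then the edges split
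into $\Delta$ matchings. We also use the standard fact that a graph of maximum degree
at most $\Delta$ has at most $(e\Delta)^s$ connected $s$-sets of vertices containing a
given vertex. The edge isoperimetric inequality (\cite{harper}, see also \cite{com})
will be needed in two forms.
\begin{itemize}
\item[(I1)] A subgraph of a cube with average degree at least $d$ has at least $2^d$
vertices.
\item[(I2)] At least $\min\{|B|,2^n-|B|\}$ edges leave any set $B\subset V(Q_n)$.
\end{itemize}

Our starting point is the strong form of Fink's theorem.

\begin{thm}[Fink \cite{fink}]\label{finkthm}
Let $d\geq 2$. For any partition of $V(Q_d)$ into pairs, not necessarily adjacent,
there is a perfect matching of $Q_d$ which together with these pairs forms a single
cycle.
\end{thm}

It can be applied to many subcubes at once. The argument is like that for Kotzig's
theorem on Euler tours with forbidden transitions \cite{kotzig}.

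\begin{lem}\label{join}
Let $L$ be a spanning path system in $Q_n$ whose set of ends is partitioned into
subcubes $B_1,\ldots,B_r$, each of dimension at least two. If
$L\cup B_1\cup\cdots\cup B_r$ is connected then $L$ extends to a Hamilton cycle.
\end{lem}

\begin{proof}
Add a perfect matching $R_i$ of each $B_i$ to $L$, choosing these so that the resulting
$2$-regular multigraph has as few cycles as possible. Deleting $R_i$ breaks the cycles
meeting $B_i$ into paths which pair up the vertices of $B_i$. By Theorem \ref{finkthm}
some perfect matching of $B_i$ joins these paths into one cycle. By minimality, each $B_i$
therefore already lies in one cycle. So does each path of $L$, and connectedness shows
that there is only one cycle.
\end{proof}

The difficulty is to find $L$. Write $Q_n=Q_k\times H$ with $H=Q_{n-k}$. We call the
subcubes $\{a\}\times H$ \emph{layers} and the subcubes $Q_k\times\{h\}$ \emph{fibres}.
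Suppose that all edges of $M$ lie in layers. If $a$ and $b$ are adjacent, it is easy to
cover layers $a$ and $b$ by disjoint cycles through their edges of $M$, by copying edges
from each layer to the other. This suggests pairing most layers along a matching $P$ of
$Q_k$, and keeping the others free of $M$ as a reserve. A cycle can then be spliced into
the reserve across a square, provided one of its edges lies opposite an unused edge of
the reserve.

This is not yet enough, because the cycles may all be short and so far outnumber the
edges available. We will exchange edges inside fibres until the remaining short cycles
admit very few exchanges. If all edges of $P$ have the same direction, a positive
proportion of the cube may still lie on short cycles when we stop. The main point of the
proof is that a random choice of $P$ prevents this, for every $M$ simultaneously.

\begin{dfn}
A matching $D$ in $Q_k$ is \emph{rigid} if it is the only perfect matching of
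$Q_k[V(D)]$. The \emph{shifts} of an edge $ab$ in direction $i$ are the $k-1$ pairwise
disjoint edges $\{a+e_l,b+e_l\}$ with $l\neq i$. We write $\Gamma(D)$ for the graph formed by
all shifts of edges of $D$.
\end{dfn}

Rigid matchings are the uniquely restricted matchings of Golumbic, Hirst and Lewenstein
\cite{ghl}. A rigid matching is determined by its vertex set, and each of its subsets is rigid.

Throughout Sections 2--6, $q$ is a sufficiently large power of $2$ and $k=q^{21}$.

\begin{prop}\label{frame}
There is a matching $P$ in $Q_k$ whose set $Z$ of uncovered vertices has the following
properties.
\begin{itemize}
\item[\emph{(i)}] $|Z|\leq 26\cdot 2^k/q$ and $Q_k[Z]$ is connected.
\item[\emph{(ii)}] Every edge of $Q_k$ has at least $k/q^2-1$ shifts inside $Z$.
\item[\emph{(iii)}] Every rigid $D\subset P$ has at least $200q^2|D|$ pairwise disjoint
edges of $\Gamma(D)$ inside $Z$.
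\end{itemize}
\end{prop}

\begin{thm}\label{product}
Let $Z$ be as in Proposition \ref{frame} and let $n\geq 2k+1$. If every edge of a
matching $M$ lies in a layer $\{a\}\times H$ with $a\notin Z$, then $M$ extends to a
Hamilton cycle of $Q_n$.
\end{thm}

Sections 3 and 4 prove Proposition \ref{frame}. Section 5 carries out the exchanges, and
Section 6 attaches the resulting cycles to the reserve, proving Theorem \ref{product}.
This last step is an absorption argument. Absorption was used in the cube by Condon,
Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{cegko} to find Hamilton cycles in random
subgraphs.

We first check that these two results suffice.

\begin{proof}[Proof of Theorems \ref{main} and \ref{host}]
Let $q$ be the largest power of $2$ with $q^{22}\leq n$, so that $k/n\leq 1/q$ and
$q>n^{1/22}/2$. Let $G$ be the union of the layers $\{a\}\times H$ with $a\notin Z$. The
proportion of the edges of $Q_n$ lying in $G$ is
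\[
\Big(1-\frac{|Z|}{2^k}\Big)\Big(1-\frac kn\Big)\geq 1-\frac{27}{q}\geq 1-54n^{-1/22}.
\]
Theorem \ref{product} now gives Theorem \ref{host}.

Let $M$ be any matching and $\sigma$ a uniformly random automorphism of $Q_n$. As $Q_n$ is
edge-transitive, each edge lies in $\sigma(G)$ with probability at least $1-54n^{-1/22}$.
The matching $M\cap\sigma(G)$ always extends to a Hamilton cycle, and for some $\sigma$ it
has the size required in Theorem \ref{main}.
\end{proof}

\section{Rigid Matchings}

Say that two edges of $Q_k$ are \emph{close} if an end of one is within distance two of an
end of the other. A non-empty matching is \emph{linked} if it is connected under this
relation. Shifts of edges from different linked components of a matching are disjoint, so
it is enough to prove Proposition \ref{frame}(iii) for linked $D$.

Put $\lambda=400q^4$, and call a linked rigid matching $D$ \emph{crowded} if
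$\nu(\Gamma(D))<\lambda|D|$. We will show that there are few crowded matchings by
recovering their vertex sets from small dominating sets. This way of counting is due to
Sapozhenko \cite{sap}.

\begin{lem}\label{count}
The number of crowded matchings with $t$ edges is at most
$\big(q^8\sqrt k\,\ln^3k\big)^t$.
\end{lem}

\begin{proof}
Let $D$ be such a matching, and take a vertex cover $X$ of $\Gamma(D)$ with
$|X|<\lambda t$. For $ab\in D$, each of the $k-1$ shifts of $ab$ meets $X$, so
\begin{equation}\label{ore}
d_X(a)+d_X(b)\geq k-1.
\end{equation}
Name the ends of each edge so that $d_X(a)\geq k/3$. Let $A$ be the set of the ends $a$, and
$B$ the set of the ends $b$.

The set $A\cup X$ has at most $2\lambda t$ vertices and spans at least $tk/6$ edges. By (I1),
$2\lambda t\geq 2^{k/(6\lambda)}$. In particular $t\geq k$.

Suppose that $W$ is a set of at most $t$ vertices, each with at least $d$ neighbours in $X$,
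where $\sqrt k\leq d\leq k$. Then there is a set $X'\subset X\cap N(W)$ with
\begin{equation}\label{dom}
W\subset N(X')\qquad\mbox{and}\qquad |X'|\leq 2\lambda t(\ln k)/d.
\end{equation}
Indeed, select each vertex of $X\cap N(W)$ independently with probability $(\ln k)/d$, and
then add a neighbour in $X$ for each vertex of $W$ which has no selected neighbour. The
expected size of the result is at most $\lambda t(\ln k)/d+t/k$.

Apply (\ref{dom}) to $A$, with $d=k/3$, to obtain $X_0$. Let $B_1$ consist of the $b\in B$
with $d_X(b)\geq\sqrt k$, and apply (\ref{dom}) to $B_1$, with $d=\sqrt k$, to obtain $X_1$.
Let $A'\subset A$ be the set of partners in $D$ of the vertices of $B\setminus B_1$. By
(\ref{ore}), each vertex of $A'$ has at most $\sqrt k+1$ neighbours outside $X$. Hence
$B\subset N(X_1)\cup N(A')$ and
\begin{equation}\label{container}
|N(X_1)\cup N(A')|\leq k|X_1|+|X|+(\sqrt k+1)t\leq 3\lambda t\sqrt k\,\ln k.
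\end{equation}

We now count the possibilities for $X_0$, $A$, $A'$, $X_1$ and $B$, in this order.

Since $D$ is linked, $A$ is connected in the graph which joins vertices at distance at most
four. So $X_0$ is connected in the graph which joins vertices at distance at most six, and
this graph has maximum degree at most $k^6$. The number of choices for $X_0$ is therefore at most
\[
2^k\sum_{s\leq 6\lambda t(\ln k)/k}(ek^6)^s\leq 4^t.
\]
The set $A$ lies in $N(X_0)$, which has at most $6\lambda t\ln k$ elements, so there are at most
$(6e\lambda\ln k)^t$ choices for $A$. There are then at most $2^t$ choices for $A'$.

The set $X_1$ consists of at most $s=2\lambda t(\ln k)/\sqrt k$ of the at most $k^2t$ vertices of
$N(N(A))$. This gives at most $(ek^2t/s)^s\leq k^{3s}\leq 2^t$ choices. Finally, by
(\ref{container}) there are at most $(3e\lambda\sqrt k\,\ln k)^t$ choices for $B$.

As $D$ is rigid, it is determined by $A\cup B$. The product of our bounds is at most
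$(C\lambda^2\sqrt k\,\ln^2k)^t$ for an absolute constant $C$, which proves the lemma.
\end{proof}

The bound in Lemma \ref{count} is far below $k^t$, so a sparse random subgraph avoids all
crowded matchings.

\begin{lem}\label{random}
There is a matching $P_0$ in $Q_k$ which misses at most $2\cdot 2^k/q$ vertices and contains
no crowded matching.
\end{lem}

\begin{proof}
Keep each edge of $Q_k$ independently with probability $q^2/k$. Since $\sqrt k=q^{21/2}$,
Lemma \ref{count} bounds the expected number of crowded matchings which survive by
\[
\sum_{t\geq 1}\Big(\frac{q^{10}\ln^3k}{\sqrt k}\Big)^t<\frac14 .
\]

Each degree in the random graph has mean $q^2$ and variance at most $q^2$, so its expected
excess over $q^2$ is at most $q/2$. By deleting excess edges we obtain a graph of maximum
degree at most $q^2$ with, on average, at least $2^{k-1}(q^2-q)$ edges. This graph is a union
of $q^2$ matchings. Hence a largest matching $P_0$ of the random graph misses at most $2^k/q$
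vertices on average, and it misses at most twice this number with probability at least $1/2$.
So both requirements hold with positive probability.
\end{proof}

\section{The Reserve}

We next choose a sparse set containing many shifts. An explicit set will deal with small
matchings, and a random set with large ones.

\begin{lem}\label{explicit}
There is a set $Z_1\subset V(Q_k)$ with $|Z_1|\leq 2\cdot 2^k/q$ such that:
\begin{itemize}
\item[\emph{(i)}] every edge of $Q_k$ has at least $k/q^2-1$ shifts inside $Z_1$;
\item[\emph{(ii)}] every matching $D$ with fewer than $k$ edges has at least $200q^2|D|$
pairwise disjoint edges of $\Gamma(D)$ inside $Z_1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be a vector space over $\F_2$ with $q$ elements. Choose a linear map
$\phi:\F_2^k\to V\times V$ which sends exactly $k/q^2$ basis vectors to each element of
$V\times V$. Let $Z_1$ consist of the vertices $x$ for which at least one of the two entries
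of $\phi(x)$ is zero. Then $|Z_1|\leq 2\cdot 2^k/q$.

(i) Let $ab$ be an edge, with $\phi(a)=(\alpha,\beta)$ and $\phi(b)=(\alpha',\beta')$. If
$\phi(e_l)=(\alpha,\beta')$ then both $a+e_l$ and $b+e_l$ lie in $Z_1$. There are $k/q^2$ such
$l$, and at most one of them is the direction of $ab$.

(ii) Suppose this fails for $D$, and put $t=|D|$. Then the edges of $\Gamma(D)$ inside $Z_1$
have a vertex cover $X$ with $|X|<200q^2t$. By (i), $d_X(a)+d_X(b)\geq k/q^2-1$ for all $ab\in D$.
So $V(D)\cup X$ spans at least $t(k/q^2-1)/2$ edges on at most $202q^2t$ vertices, and has average
degree at least $q$. By (I1), $2^q\leq 202q^2t<202q^{23}$, which is false for large $q$.
\end{proof}

\begin{lem}\label{sample}
There is a set $Z_2\subset V(Q_k)$ with $|Z_2|\leq 2\cdot 2^k/q$ such that every linked rigid
$D\subset P_0$ with at least $k$ edges has at least $200q^2|D|$ pairwise disjoint edges of
$\Gamma(D)$ inside $Z_2$.
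\end{lem}

\begin{proof}
Put each vertex in $Z_2$ independently with probability $1/q$. Let $D$ be as in the statement,
with $t$ edges. It is not crowded, so we can fix a matching of $\lambda t$ edges in $\Gamma(D)$.
The number of these inside $Z_2$ is binomial with mean $400q^2t$. By Chernoff's inequality it is
below half its mean with probability at most $e^{-50q^2t}$.

An edge of $P_0$ is close to at most $2k^2$ others. So for $t\geq k$ there are at most
$2^k(2ek^2)^t\leq(4ek^2)^t$ choices for $D$. Summing over $t$, the probability that some $D$ fails
is less than $1/4$. The bound on $|Z_2|$ holds with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
By Lemma \ref{explicit}(i), every vertex of $Q_k$ has a neighbour in $Z_1$. If a set containing
$Z_1$ induces a disconnected graph, two of its components are therefore at distance at most three,
and can be joined by adding at most two vertices. So $Z_1\cup Z_2$ lies in a connected set $Z_3$ with
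$|Z_3|\leq 3|Z_1\cup Z_2|\leq 12\cdot 2^k/q$.

Obtain $P$ from $P_0$ by deleting the edges which meet $Z_3$. The set $Z$ of uncovered vertices
contains $Z_3$ and has size at most $2\cdot2^k/q+2|Z_3|\leq 26\cdot 2^k/q$. It is connected, as each
of its vertices has a neighbour in $Z_1$. This proves (i), and (ii) follows from Lemma
\ref{explicit}(i). For (iii), apply Lemma \ref{explicit}(ii) or Lemma \ref{sample} to each linked
component of $D$.
\end{proof}

\section{The Exchange Digraph}

In this section and the next, $P$ and $Z$ are as in Proposition \ref{frame} and $M$ is as in Theorem
\ref{product}. Let $W=(V(Q_k)\setminus Z)\times V(H)$. A \emph{rung} is a copy of an edge of $P$ in a
fibre, so the rungs form a perfect matching of $W$.

We begin with the copying step from Section 2. Like Fink's theorem in \cite{factor}, it covers the
vertices by cycles through $M$, with no control on how many cycles there are.

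\begin{lem}\label{double}
There is a path system $L$ with vertex set $W$ which contains $M$, and a set $D$ of rungs such that
$V(D)$ is the set of ends of $L$.
\end{lem}

\begin{proof}
Fix $ab\in P$, and regard the edges of $M$ in layers $a$ and $b$ as matchings $M_a$ and $M_b$ of $H$.
The multigraph $M_a\cup M_b$ has maximum degree at most two. We treat its components separately.

For a cycle, possibly of length two, put the corresponding edges of $M$ in $L$. They cover each
vertex of the two layers above the cycle exactly once. Put all the rungs between these vertices in $D$.

For a path with at least one edge, put a copy of the whole path from each of the two layers in $L$,
and put the rungs above its two ends in $D$.

For an isolated vertex, put the rung above it in both $L$ and $D$.

Doing this for every $ab\in P$ gives the required $L$ and $D$.
\end{proof}

We now keep $L$ fixed and rematch its ends inside the fibres.

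\begin{lem}\label{exchange}
Let $K$ be a positive integer. There is a set $D'\subset D$ and a matching $R$ with vertex set
$V(D\setminus D')$, each edge of which lies in a fibre, such that:
\begin{itemize}
\item[\emph{(i)}] every cycle of $L\cup R$ has at least $K$ edges from $R$;
\item[\emph{(ii)}] in each fibre, the edges of $D'$ split into $K+1$ rigid matchings.
\end{itemize}
\end{lem}

\begin{proof}
Among all pairs $(D',R)$ of this form which satisfy (i), choose one with $D'$ as small as possible.
Such pairs exist, as we may take $D'=D$ and $R=\emptyset$.

Write each $f\in D'$ as $x(f)y(f)$, where $x(f)$ has even $Q_k$-coordinate and $y(f)$ has odd
$Q_k$-coordinate. The \emph{exchange digraph} has vertex set $D'$, with an arc from $f$ to $g\neq f$
whenever $x(f)y(g)$ is an edge of a fibre. We claim that every non-empty induced subdigraph has a
vertex of outdegree at most $K$.

Suppose instead that $D''\subset D'$ induces a digraph with all outdegrees at least $K+1$. Take a
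longest directed path $f_1\ldots f_s$ in $D''$ such that adding the edges $x(f_i)y(f_{i+1})$, for
$1\leq i<s$, to $L\cup R$ creates no new cycle. Let $L'$ be the result of adding them. The vertex
$x=x(f_s)$ has degree one in $L'$, so it is an end of a path component $S$ of $L'$.

If $g\in D''$ is an outneighbour of $f_s$ other than $f_1,\ldots,f_{s-1}$, then by maximality $y(g)$
is the other end of $S$. There is at most one such $g$. So the set $I$ of indices $j<s$ for which
$f_j$ is an outneighbour of $f_s$ has at least $K$ elements. For $j\in I$ put
\[
R_j=R\cup\{x(f_i)y(f_{i+1}):j\leq i<s\}\cup\{xy(f_j)\}.
\]
This is a matching which covers exactly $V(R)$ and the vertices of $f_j,\ldots,f_s$. By the choice of
$D'$, there is a cycle $C_j$ in $L\cup R_j$ with fewer than $K$ edges from $R_j$.

Apart from $xy(f_j)$, all edges of $L\cup R_j$ lie in $L'$, and every cycle of $L'$ is a cycle of
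$L\cup R$. So $C_j$ consists of $xy(f_j)$ and the segment of $S$ from $x$ to $y(f_j)$. In particular
all the vertices $y(f_j)$ with $j\in I$ lie on $S$. Choose $j\in I$ with $y(f_j)$ furthest from $x$
along $S$. Then $C_j$ contains all of these vertices. Each has degree one in $L$, and so lies on an
edge of $C_j$ from $R_j$. These edges are distinct, since an edge of a fibre has only one end with odd
$Q_k$-coordinate. Thus $C_j$ has at least $K$ edges from $R_j$. This contradiction proves the claim.

By the claim we can order $D'$ so that each element has at most $K$ earlier outneighbours. Colour
$D'$ greedily with $K+1$ colours, giving each element a colour different from those of its earlier
outneighbours. No colour class contains a directed cycle. If the edges of one colour in one fibre were
not rigid, a second perfect matching of their vertex set would give such a cycle. This proves (ii).
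\end{proof}

\section{Attaching the Cycles}

To give each cycle its own edge of the reserve, we use the graph case of a theorem of Aharoni and Haxell.

\begin{thm}[Aharoni and Haxell \cite{ah}]\label{hall}
Let $G_1,\ldots,G_r$ be graphs on a common vertex set. Suppose that
$\nu(\bigcup_{i\in I}G_i)>2(|I|-1)$ for every non-empty $I\subset\{1,\ldots,r\}$. Then there are
pairwise disjoint edges $g_1,\ldots,g_r$ with $g_i\in G_i$.
\end{thm}

Apply Lemma \ref{exchange} with $K=16q^2$. Then $F=L\cup R\cup D'$ is a $2$-regular multigraph on $W$.
If a cycle of $F$ has an edge from $D'$, we say that it is of the \emph{first kind}, and choose one such
edge as its only \emph{handle}. Any other cycle is of the \emph{second kind}, and its handles are all of
its edges from $R$, of which there are at least $K$. The handles form a matching, and deleting a handle
leaves $L$ intact.

Fix a perfect matching of $H$. For each of its edges $\pi=\{h,h'\}$ take a copy $J_\pi$ of $Q_k[Z]$, and
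let $J$ be the disjoint union of these copies. There are $2^{n-k-1}\geq |Z|$ of them. Take a spanning
tree of $Q_k[Z]$ and \emph{mark} one copy of each of its edges, marking at most one edge in each $J_\pi$.

Suppose that a handle is the copy of the edge $ab$ of $Q_k$ in the fibre $Q_k\times\{h\}$, where
$h\in\pi$. Its \emph{targets} are the edges of $J_\pi$ which are shifts of $ab$ and meet no marked edge.
For a cycle $C$ of $F$, let $G_C\subset J$ consist of the targets of its handles.

\begin{lem}\label{condition}
For every set $I$ of cycles of $F$ we have $\nu(\bigcup_{C\in I}G_C)\geq 2|I|$.
\end{lem}

\begin{proof}
Suppose first that at least half of the cycles in $I$ are of the first kind. For each $\pi$, their
handles in the two fibres of $\pi$ split into $2(K+1)$ sets, each a copy of a rigid subset of $P$. Let
$D_\pi$ be a largest of these sets, so that
\[
\sum_\pi|D_\pi|\geq\frac{|I|}{4(K+1)}.
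\]
If $D_\pi$ is non-empty, Proposition \ref{frame}(iii) shows that it has at least
$200q^2|D_\pi|-2\geq 8(K+1)|D_\pi|$ pairwise disjoint targets. Summing over $\pi$ gives a matching of
size at least $2|I|$.

Otherwise at least half are of the second kind, and these have at least $8q^2|I|$ handles. By
Proposition \ref{frame}(ii), each handle has at least $k/q^2-3\geq k/(2q^2)$ targets. Counted with
multiplicity, the targets form a bipartite multigraph with at least $4k|I|$ edges.

If a vertex $z$ of $J_\pi$ lies in a target of some handle, then that handle contains one of the $k$
neighbours of $z$ in one of the two fibres of $\pi$. The handles are disjoint, and so are the targets of
any one handle. Hence the multigraph has maximum degree at most $2k$, and it contains a matching of size
at least $2|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Lemma \ref{condition} and Theorem \ref{hall}, there are pairwise disjoint edges $g_C\in G_C$, one for
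each cycle $C$ of $F$. Together with the marked edges they form a matching of $J$.

We lift this to a perfect matching $M^*$ of $Z\times V(H)$. Let $\pi=\{h,h'\}$. For each edge $zz'$ of
the matching in $J_\pi$, include both $(z,h)(z',h)$ and $(z,h')(z',h')$. For each uncovered vertex $z$ of
$J_\pi$, include $(z,h)(z,h')$.

Let $C$ be a cycle of $F$. It has a handle $(a,h)(b,h)$ with target $g_C=zz'$, where $z=a+e_l$ and
$z'=b+e_l$ for some $l$. Delete this handle from $C$ and the edge $(z,h)(z',h)$ from $M^*$, and add the
edges $(a,h)(z,h)$ and $(b,h)(z',h)$. This replaces one edge of $M^*$ by a path through all of $C$.
Different cycles replace different edges of $M^*$.

After doing this for every $C$, we have a spanning path system $L^*$ in $Q_n$ which contains $L$, and
hence $M$. Its ends are exactly the vertices of the layers $\{z\}\times H$ with $z\in Z$. The lifts of
the marked edges still belong to $L^*$, and they connect all of these layers. So Lemma \ref{join} extends
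$L^*$ to a Hamilton cycle.
\end{proof}

\section{Matchings of Exponential Size}

In this section we prove Theorem \ref{small}. A matching of size $2^{cn}$ can cover a large Hamming ball,
so there need not be any reserve close to its edges. We will use the expansion of small sets to lead
paths out of the region which it occupies. Call a set \emph{small} if its size is at most
$n^{O(1)}2^{cn}$. As $c<1/3$, (I1) shows that for large $n$ a small set spans average degree less than $n/3-1$.

\begin{lem}\label{region}
Let $M$ be a non-empty matching as in Theorem \ref{small}. There is a small set $X\supset V(M)$ and a small
matching $T$ in $Q_n-X$ such that:
\begin{itemize}
\item[\emph{(i)}] $X$ has equally many even and odd vertices, and each vertex outside $X$ has at most $n/3$
neighbours in $X$;
\item[\emph{(ii)}] every vertex has at most one neighbour in $V(T)$;
\item[\emph{(iii)}] the complement of $X$ has a partition into subcubes of dimension at least two which,
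together with $T$, form a connected graph.
\end{itemize}
\end{lem}

\begin{proof}
Write $Q_n=Q_m\times Q_{n-m}$ with $m=\lceil4\log_2n\rceil$, and let $S_0$ be the projection of $V(M)$ to
$Q_{n-m}$. Starting from $S_0$, repeatedly add a vertex with at least $n/3$ neighbours in the current set.
After $|S_0|$ steps we would have a small set of average degree at least $n/3$. So the process stops at a set
$S$ with $|S|<2|S_0|$. The set $X=V(Q_m)\times S$ is small and satisfies (i).

The graph $Q_{n-m}-S$ has minimum degree at least $n/2$, so each of its components has at least $2^{n/2}$
vertices. If it were disconnected, (I2) would give at least $2^{n/2}$ edges from a smallest component to $S$.
This is impossible as $S$ is small.

Split $Q_{n-m}$ in half, and keep splitting any part which meets $S$ and is not a single vertex. This
partitions the complement of $S$ into at most $n|S|$ subcubes. Since $Q_{n-m}-S$ is connected, a set $T_0$ of
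at most $n|S|$ of its edges connects these subcubes.

Lift the edges of $T_0$ to $Q_n$ one at a time, choosing their $Q_m$-coordinates so that the lifts are at
pairwise distance at least three. An edge of $T_0$ is within distance two of at most $2n^3$ others, and each
of these rules out at most $m^2$ choices. As $2n^3m^2<2^m$, a choice always remains. The lifts form a matching
$T$ satisfying (ii), and multiplying our subcubes by $Q_m$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $M$ is non-empty. Take $X$ and $T$ from Lemma \ref{region}, and let $Y$ be the complement of
$X\cup V(T)$. Since $X$ is small, we can order it so that each vertex has at most $n/3$ earlier neighbours. For
$v\in X$, let $N^+(v)$ consist of its later neighbours in $X$ and its neighbours in $Y$. For $v\in Y$, let
$N^+(v)$ consist of its neighbours in $Y$. In both cases $|N^+(v)|\geq 2n/3-1$.

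Let $X^+$ be the small set of vertices of $X\cup Y$ within distance two of $X$. Suppose that $A\subset X^+$
lies in one parity class and $|\bigcup_{v\in A}N^+(v)|<3|A|$. Then a set of fewer than $4|A|$ vertices spans
at least $(2n/3-1)|A|$ edges, and has average degree at least $n/3-1/2$, which is impossible. By Hall's theorem
there are therefore pairwise disjoint sets $\Phi(v)\subset N^+(v)$ of size three, one for each $v\in X^+$.

Starting from $M$, go through $X$ in order, and join each $x$ to vertices of $\Phi(x)$ until $x$ has degree two.
We can do this while keeping the graph a disjoint union of paths. Indeed, when we reach $x$ it has at most one
edge of $M$ and at most one added edge, while each vertex of $\Phi(x)$ has no added edge. If $x$ has degree
zero, any choice is allowed. If it has degree one, we need only avoid its neighbour and the other end of its path.

This gives a path system $L\supset M$ in which every vertex of $X$ has degree two. Its remaining vertices
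are its ends, and they form a set
\[
E\subset Y\cap\bigcup_{x\in X}\Phi(x).
\]
The degrees in $L$ have the same sum on the two parity classes, so $E$ has equally many even and odd vertices.
The same is then true of $Y'=Y\setminus E$. Let $r=2^n-|Y'|$, and note that $r\leq n^{O(1)}2^{cn}$.

We claim that $Q_n[Y']$ has a perfect matching. If not, K\H{o}nig's theorem gives non-empty sets
$A,A^*\subset Y'$ in opposite parity classes, with no edge between them and $|A|+|A^*|=|Y'|/2+1$. Take $A$ to
be the smaller, so that $|A|\leq 2^{n-2}$ and $|N(A)\cap Y'|<|A|$.

For $v\in A\cap X^+$ the set $\Phi(v)$ lies in $Y'$, so $|A\cap X^+|<|A|/3$. Every other vertex of $A$ has no
neighbour in $X\cup E$, and so has at least $n-1$ neighbours in $Y'$. Thus $A\cup(N(A)\cap Y')$ spans average
degree at least $2(n-1)/3$, and (I1) gives $|A|\geq 2^{n/2}$.

Now put $B=A\cup N(A)$. As $|N(A)|<|A|+r$, we have $2^{n/2}\leq|B|\leq 2^{n-1}+r$. But the number of edges
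leaving $B$ is $n(|N(A)|-|A|)<nr$. This contradicts (I2) and proves the claim.

The union of $L$, $T$ and a perfect matching of $Q_n[Y']$ is a spanning path system whose ends are exactly the
vertices outside $X$. By Lemma \ref{region}(iii) and Lemma \ref{join}, it extends to a Hamilton cycle.
\end{proof}

\section{Generalizations}

The proof of Theorem \ref{product} depends very little on the second factor. A graph of even order is
\emph{pairing-Hamiltonian} if it satisfies the conclusion of Theorem \ref{finkthm}; see \cite{ala} for
examples other than cubes.

\begin{thm}
Let $k$ and $Z$ be as in Proposition \ref{frame}, and let $H$ be a pairing-Hamiltonian graph with at least
$2^{k+1}$ vertices. Every matching whose edges lie in the layers $\{a\}\times H$ with $a\notin Z$ extends to
a Hamilton cycle of the Cartesian product of $Q_k$ and $H$.
\end{thm}

\begin{proof}
Section 5 uses no property of $H$. Section 6 uses a perfect matching of $H$ with at least $|Z|$ edges, and
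Lemma \ref{join} with each $B_i$ a copy of $H$. Both are available under the stated assumptions.
\end{proof}

Theorem \ref{small} also extends, this time to compulsory pairs which need not be edges of the cube. This
is the setting in which Dvo\v{r}\'ak and Fink \cite{df} proved their quadratic bound.

\begin{thm}\label{pairs}
Let $0<c<1/3$ and let $n$ be sufficiently large. Let $M$ be a set of at most $2^{cn}$ disjoint pairs of vertices
of $Q_n$, covering equally many even and odd vertices. Then edges of $Q_n$ can be added to $M$ to form a cycle
through every vertex.
\end{thm}

\begin{proof}
The proof of Lemma \ref{join} does not require the edges of $L$ to belong to $Q_n$. In Section 7, adjacency of
the pairs in $M$ was used only to see that the degrees in $L$ have the same sum on the two parity classes. This
now follows from the hypothesis.
\end{proof}

Some bound on $|M|$ is necessary in Theorem \ref{pairs}, since \cite{df} gives counterexamples of size
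$\Theta(2^n/\sqrt n)$. We do not know whether every $c<1$ is admissible.

Finally, there are two ways to approximate the Ruskey--Savage conjecture. Theorem \ref{main} keeps every vertex
and gives up a few edges of $M$, whereas Fink and M\"utze \cite{fm} keep every edge and give up some vertices. Our
method does not improve their bound, because we use both cycle edges at each vertex of the reserve. The following
consequence of the conjecture would be a natural next step.

\begin{conjecture}
Every matching in $Q_n$ is contained in a cycle of length $(1-o(1))2^n$.
\end{conjecture}

\end{document}
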